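# ON THE BOUNDARY LENGTH OF HOLOMORPHIC FUNCTIONS WITH CLUSTER SETS OF FINITE LINEAR MEASURE

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a holomorphic function $f$ on the unit disc whose cluster set has finite linear measure, we express the $H^1$ norm of $f'$ exactly in terms of the valence of $f$. This gives a necessary and sufficient condition for $f'\in H^1$, which holds in particular when the valence is bounded. We also determine the continua $K$ of finite linear measure for which $C(f)\subset K$ forces $f'\in H^1$. For all other such continua, $f'$ need not even belong to the Nevanlinna class. Finally, we prove a sharp estimate for discs in $\mathbb C^N$.

## 1. Introduction and the results

Write $\Delta$ for the open unit disc and $\Lambda$ for linear measure, that is, one-dimensional Hausdorff measure. The *cluster set* $C(f)$ of a holomorphic map $f$ on $\Delta$ consists of the finite limits of sequences $f(z_k)$ with $|z_k|\to1$. Put
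$$L(f)=\sup_{0<r<1}\int_0^{2\pi}|f'(re^{i\theta})|\,d\theta ,$$
so that $f'\in H^1$ means $L(f)<\infty$. We rely on three known theorems.

**Theorem 1.1** [D, Section 3.4]. *For a holomorphic function $f$ on $\Delta$, $L(f)$ is finite exactly when $f$ has a continuous extension to $\overline\Delta$ of bounded variation on $b\Delta$. In that case $f|b\Delta$ is absolutely continuous and its length is $L(f)$.*

**Theorem 1.2** [P2, p. 320]. *A biholomorphic map of $\Delta$ onto a bounded domain whose boundary has finite linear measure has derivative in $H^1$.*

**Theorem 1.3** (Alexander [A1], Pommerenke [P1]). *A holomorphic function $f$ on $\Delta$ with $\Lambda(C(f))<\infty$ has a continuous extension to $\overline\Delta$.*

Gnuschke-Hauschild [G-H] showed that in Theorem 1.3 one may have $f'\notin H^1$ (we quote her paper as it is reported in [GK]). The best positive result known to us is the following.

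**Theorem 1.4** (Globevnik and Kalaj [GK]). *If $\Lambda(C(f))<\infty$ and the number of components of $\mathbb C\setminus C(f)$ is finite, then $f'\in H^1$.*

This leaves two questions. Which functions with $\Lambda(C(f))<\infty$ satisfy $f'\in H^1$? For which continua does the cluster set alone guarantee it? We answer both.

Let $f$ be nonconstant and let $K=C(f)$ have finite linear measure. Let $n(w)$ be the number of solutions of $f(z)=w$ in $\Delta$, counted with multiplicity, and let $m(w)$ be the number of solutions on $b\Delta$. On each component $U$ of $\mathbb C\setminus K$ the function $n$ has a finite constant value $n(U)$.

We say that $K$ has *tangent direction* $\tau$, $|\tau|=1$, at $w\in K$ if $\operatorname{dist}(v,w+\mathbb R\tau)=o(|v-w|)$ as $v\to w$ in $K$. Such a direction exists at $\Lambda$-almost every $w\in K$ (see Section 3). Where it does, the limits
$$n_\pm(w)=\lim_{s\downarrow0}n(w\pm is\tau)$$
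exist and are finite. They are the valences of $f$ on the two sides of $K$. The same limits are obtained along any ray from $w$ on the corresponding side of the tangent line.

**Theorem 1.5.** *Let $f$ be a nonconstant holomorphic function on $\Delta$ such that $K=C(f)$ has finite linear measure. Then $m=n_++n_--2n<\infty$ at $\Lambda$-almost every point of $K$, and*
$$L(f)=\int_K(n_++n_--2n)\,d\Lambda ,$$
*whether or not the two sides are finite. Consequently, a nonconstant holomorphic function on $\Delta$ has derivative in $H^1$ if and only if its cluster set has finite linear measure and this integral converges.*

**Corollary 1.6.** *Let $f$ be as in Theorem 1.5 and let $U$ run over the components of $\mathbb C\setminus K$. Then*
$$L(f)\le 2\sum_U n(U)\Lambda(bU)\qquad\text{and}\qquad L(f)\le2\nu\Lambda(K),\quad\text{where }\nu=\sup_U n(U).$$
*For every finite $\nu$, the constant $2\nu$ is best possible.*

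Theorem 1.4 is a special case, since $\nu<\infty$ when there are finitely many components.

For a plane continuum $K$, let $\widehat K$ be the union of $K$ and the bounded components of $\mathbb C\setminus K$. Let $\mathcal N$ be the Nevanlinna class, which contains every $H^p$, $p>0$.

**Theorem 1.7.** *For a plane continuum $K$ with $\Lambda(K)<\infty$ the following are equivalent.*

(i) *Each component of the interior of $\widehat K$ contains only finitely many components of $\mathbb C\setminus K$.*

(ii) *Every holomorphic function $f$ on $\Delta$ with $C(f)\subset K$ satisfies $f'\in H^1$.*

(iii) *Every holomorphic function $f$ on $\Delta$ with $C(f)\subset K$ satisfies $f'\in\mathcal N$.*

*If $K$ is the cluster set of some nonconstant holomorphic function, then* (i) *holds if and only if $\mathbb C\setminus K$ has finitely many components, and in* (ii) *and* (iii) *one may replace $C(f)\subset K$ by $C(f)=K$.*

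So the hypothesis of Theorem 1.4 is the exact condition on the cluster set. Every cluster set of finite linear measure that violates it carries a counterexample.

Our last result concerns maps $f\colon\Delta\to\mathbb C^N$. Let $\nu(f)\le\infty$ be the least number such that all but countably many points of $\mathbb C^N\setminus C(f)$ have at most $\nu(f)$ preimages. For compact $K$ we identify $\check H^1(K,\mathbb Z)$ with the group of zero-free continuous functions on $K$ modulo those having a continuous logarithm. For $K\subset\mathbb C$, its rank is the number of bounded components of $\mathbb C\setminus K$.

**Theorem 1.8.** *Let $f\colon\Delta\to\mathbb C^N$ be bounded, nonconstant and holomorphic, with $\Lambda(C(f))<\infty$. Then*
$$L(f)\le2\nu(f)\Lambda(C(f)).$$
*If $\check H^1(C(f),\mathbb Z)$ has finite rank, then $\nu(f)<\infty$. Thus $f'\in H^1$ if this rank is finite or if $f$ is injective.*

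Discs in $\mathbb C^N$ whose ends are rectifiable simple closed curves were treated by Globevnik and Stout [GS]. We do not claim an analogue of Theorem 1.7 for $N\ge2$.

The proof of Theorem 1.5 counts the ends of level curves of $f$. The decomposition of the disc used in [G-H] and [GK] appears only at the end of Section 8. That section also borrows two devices from Alexander's work on polynomial hulls [A1, A2]: boundary uniqueness, to separate sheets, and the argument principle, to relate sheets to $\check H^1$.

## 2. Proof of Theorem 1.5, Part 1

This section is also needed for Theorem 1.8, so let $f\colon\Delta\to\mathbb C^N$ be bounded, nonconstant and holomorphic, with $K=C(f)$ of finite linear measure. For $N\geq2$, let $n(w)$ and $m(w)$ be the numbers of preimages of $w$ in $\Delta$ and in $b\Delta$.

The cluster set of each component of $f$ is a projection of $K$. By Theorem 1.3, $f$ is continuous on $\overline\Delta$, and $K=f(b\Delta)$ is a continuum. The length of a continuous curve is the integral of its multiplicity [F, 2.10.13]. Together with Theorem 1.1, which carries over to maps into $\mathbb C^N$, this gives
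$$L(f)=\int_Km\,d\Lambda. \tag{2.1}$$

Let $\mathcal P$ be the set of the $2N$ linear functions $w\mapsto w_k$ and $w\mapsto iw_k$. Fix $\pi\in\mathcal P$ such that $g=\pi\circ f$ is nonconstant, and put $K'=\pi(K)=g(b\Delta)$. Over $\mathbb C\setminus K'$ the map $g$ is proper. For real $t$ put
$$\ell_t=\mathbb R+it,\qquad K_t=K\cap\pi^{-1}(\ell_t),\qquad \Gamma_t=\{z\in\Delta: g(z)\in\ell_t\}.$$
Call $t$ *admissible* if $K_t$ is finite and $\ell_t$ contains no critical value of $g|\Delta$.

A *triod* is a union of three arcs which have one common endpoint and are otherwise disjoint. Moore's theorem [M] states that a family of pairwise disjoint triods in the plane is countable.

**Proposition 2.1.** *If $t$ is admissible, then $\Gamma_t$ consists of finitely many disjoint crosscuts of $\Delta$, on each of which $g$ is injective. For all but countably many admissible $t$, each $\zeta\in b\Delta$ with $g(\zeta)\in\ell_t$ is an endpoint of exactly one of them.*

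**Proof.** The set $\Gamma_t$ is a closed one-dimensional submanifold of $\Delta$, and $\operatorname{Re}g$ is strictly monotone along each of its components. So a component $\alpha$ is an open arc whose ends approach $b\Delta$, and $g$ maps it homeomorphically onto an interval in $\ell_t$. The limit set of either end is a continuum in $b\Delta$ on which $g$ is constant. It is a point, since $g$ is nonconstant. Thus $\alpha$ is a crosscut, and the endpoints of $g(\alpha)$ belong to the finite set $K'\cap\ell_t$.

It follows that $g(\alpha)$ contains a bounded component of $\ell_t\setminus K'$. There are finitely many such components, and their points have finitely many preimages. Hence there are finitely many crosscuts.

Let $\zeta\in b\Delta$ and $g(\zeta)\in\ell_t$. If no crosscut ends at $\zeta$, then $\operatorname{Im}g-t$ has constant sign on the part of $\Delta$ near $\zeta$. So $t$ is a local extreme value of $\operatorname{Im}g$ on $\overline\Delta$. There are only countably many such values, because each is the maximum or minimum on a member of a countable base.

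If two crosscuts end at $\zeta$, then short end pieces of them, together with the segment $[\zeta,2\zeta]$, form a triod. Triods belonging to different $t$ are disjoint, so this too happens for only countably many $t$. ∎

Call an admissible $t$ *regular* if it is not one of these exceptions. Let $t$ be regular, $w\in K_t$ and $p=\pi(w)$. Choose $\varepsilon>0$ so that the intervals
$$I_\pm=\{p\pm s:0<s<\varepsilon\}$$
miss $K'$. Over $I_\pm$ the map $g$ is a finite unbranched covering. Each lift $\beta\colon I_\pm\to\Delta$, $g\circ\beta=\mathrm{id}$, runs along one of the crosscuts. It therefore has a limit in $\overline\Delta$ as $s\to0$. Let $k_\pm(w)$ be the number of lifts of $I_\pm$ whose limit is mapped to $w$ by $f$.

A point of $f^{-1}(w)\cap\Delta$ is not critical for $g$. It is therefore the limit of exactly one lift of $I_+$ and exactly one lift of $I_-$. By Proposition 2.1, a point of $f^{-1}(w)\cap b\Delta$ is the limit of exactly one lift altogether. Hence
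$$m(w)+2n(w)=k_+(w)+k_-(w)<\infty\qquad(t\text{ regular},\ w\in K_t). \tag{2.2}$$

## 3. Some facts about continua of finite linear measure

Let $K\subset\mathbb C^N$ be a nondegenerate continuum with $\Lambda(K)<\infty$. It is classical that $K=\gamma([0,1])$ for a Lipschitz map $\gamma$; see [AO, Section 4]. The following consequences are standard, and we include the short proofs.

**Proposition 3.1.** (a) *Let $\pi\in\mathcal P$. For almost every $t$ the set $K_t$ is finite, and at each of its points $K$ has a tangent direction $\tau$ with $\operatorname{Im}\pi(\tau)\ne0$.*

(b) *If $E\subset K$ and $\operatorname{Im}\pi(E)$ has measure zero for every $\pi\in\mathcal P$, then $\Lambda(E)=0$.*

**Proof.** Put $x_\pi=\operatorname{Im}\pi\circ\gamma$. For measurable $A\subset[0,1]$ the area formula [F, 3.2.3] gives
$$\int_{\mathbb R}\#\bigl(A\cap x_\pi^{-1}(t)\bigr)\,dt=\int_A|x_\pi'|. \tag{3.1}$$
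So for almost every $t$ the set $x_\pi^{-1}(t)$ is finite, and at each of its points $\gamma$ is differentiable and $x_\pi'\ne0$.

Suppose $\gamma(s)=\gamma(s')$ and $\gamma'(s),\gamma'(s')$ are linearly independent over $\mathbb R$. Then $(s,s')$ is an isolated solution of the equation $\gamma(s)=\gamma(s')$. Such pairs are therefore countable, and we discard the corresponding values of $t$.

For the remaining $t$ and $w\in K_t$, the derivatives of $\gamma$ at the finitely many points of $\gamma^{-1}(w)$ are nonzero real multiples of one unit vector $\tau$, with $\operatorname{Im}\pi(\tau)\neq0$. By compactness, points of $K$ near $w$ come from parameters near $\gamma^{-1}(w)$. So $\tau$ is a tangent direction, which proves (a).

For (b), choose Borel null sets $Z_\pi\supset\operatorname{Im}\pi(E)$ and put $A=\bigcap_\pi x_\pi^{-1}(Z_\pi)$. By (3.1), $\gamma'=0$ almost everywhere on $A$. Hence $\Lambda(E)\le\Lambda(\gamma(A))\le\int_A|\gamma'|=0$. ∎

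In particular, $K$ has a tangent direction $\Lambda$-almost everywhere.

Now let $N=1$. A bounded component $U$ of $\mathbb C\setminus K$ is simply connected, and $bU\subset K$. By Theorems 1.1 and 1.2, a biholomorphic map $\Delta\to U$ extends to a continuous map of $\overline\Delta$ onto $\overline U$. This extension takes null subsets of $b\Delta$ to sets of linear measure zero.

Moreover, *the diameters of any sequence of distinct bounded components tend to zero*. Otherwise, for some $\pi$, infinitely many of the intervals $\operatorname{Im}\pi(U)$ would contain a common interval $J$. Then $K_t$ would be infinite for every $t\in J$, contrary to Proposition 3.1(a).

## 4. Proof of Theorem 1.5, Part 2

Let $N=1$ and $\pi\in\mathcal P$. The critical values of $g$ are countable, so by Propositions 2.1 and 3.1(a) almost every $t$ is regular and has the property in Proposition 3.1(a). Take such a $t$ and let $w\in K_t$.

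As $\pi$ is injective, every lift of $I_\pm$ is counted in $k_\pm(w)$. So $k_\pm(w)$ is the value of $n$ on $\pi^{-1}(I_\pm)$. These two segments lie on opposite sides of the tangent line at $w$, and hence $k_+(w)+k_-(w)=n_+(w)+n_-(w)$. By (2.2),
$$m(w)=n_+(w)+n_-(w)-2n(w)<\infty .$$
The set of points of $K$ where this fails therefore satisfies the hypothesis of Proposition 3.1(b), and so has linear measure zero. The formula for $L(f)$ now follows from (2.1).

If $f'\in H^1$, then $C(f)$ is a rectifiable curve by Theorem 1.1. This gives the last assertion and completes the proof of Theorem 1.5. ∎

**Proof of Corollary 1.6.** Each of $n_\pm(w)$ equals $n(U)$ for some $U$ with $w\in bU$. So, almost everywhere, $m\le2\sum_Un(U)\mathbf 1_{bU}$ and $m\le2\nu$. Now apply (2.1).

For sharpness, let $\Phi$ map $\Delta$ biholomorphically onto $\Delta$ slit along a smooth arc of length $l$ issuing from $b\Delta$, and put $f(z)=\Phi(z^\nu)$. Then $\Lambda(C(f))=\Lambda(b\Delta)+l$ and $L(f)=\nu(\Lambda(b\Delta)+2l)$. The ratio of the latter to the former tends to $2\nu$ as $l\to\infty$. ∎

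## 5. Proof of Theorem 1.7, Part 1

Let $U_\infty$ be the unbounded component of $\mathbb C\setminus K$. The interior of $\widehat K$ is $\mathbb C\setminus\overline{U_\infty}$. Each of its components $\Omega$ is bounded and simply connected, and $b\Omega\subset bU_\infty\subset K$.

Let $f$ be nonconstant with $C(f)\subset K$. The domain $f(\Delta)$ misses $U_\infty$, so it lies in one such $\Omega$. If (i) holds, then $n$ takes only finitely many values on the dense set $\mathbb C\setminus K$. Thus $\nu<\infty$, and Corollary 1.6 gives (ii). Clearly (ii) implies (iii).

Next suppose that $K=C(f_0)$ with $f_0$ nonconstant, and let $\Omega$ be the component containing $f_0(\Delta)$. Then $K\subset\overline\Omega$. We claim that every bounded component $U$ of $\mathbb C\setminus K$ lies in $\Omega$.

If not, then $U\cap\Omega=\emptyset$, and so $bU\subset b\Omega\subset bU_\infty$. The domains $U$, $\Omega$ and $U_\infty\cup\{\infty\}$ are disjoint and simply connected. Their Riemann maps extend continuously by Theorems 1.1 and 1.2 (for the last domain, after a Möbius transformation). Each point of $bU$ is therefore the common endpoint of three arcs, one in each domain, which are images of radial segments $[\xi/2,\xi]$. This gives uncountably many disjoint triods, which is impossible. The claim follows, and with it the stated form of (i) for cluster sets.

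It remains to assume that some $\Omega$ contains infinitely many components of $\mathbb C\setminus K$, and to construct $f$ with $C(f)\subset K$ and $f'\notin\mathcal N$. When $K=C(f_0)$ we must also arrange that $C(f)=K$. We begin by making infinitely many of the components touch the boundary of a single simply connected domain.

**Proposition 5.1.** *There are a simply connected domain $D$ with $\Omega\setminus K\subset D\subset\Omega$ and $bD\subset K$, distinct components $U_1,U_2,\dots\subset D$ of $\mathbb C\setminus K$, and points $q_j\in bU_j\setminus D$.*

**Proof.** Choose distinct components $U_j\subset\Omega$ and points $q_j\in bU_j$, with $q_j\to q\in K$. The one-point compactification $\Sigma=\Omega\cup\{*\}$ is a 2-sphere; fix a metric on it. Let $\kappa\colon\mathbb C\to\Sigma$ collapse $\mathbb C\setminus\Omega$ to $*$.

The set $X=\kappa(K)$ contains $*$ and is a continuous image of $[0,1]$. It is therefore arcwise connected and locally arcwise connected [W]. In what follows an arc may reduce to a point. Put $y=\kappa(q)$, and let $T_0\subset X$ be an arc from $*$ to $y$.

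Suppose that a finite tree $T_{j-1}\subset X$ containing $T_0$ has been constructed. Choose a neighbourhood $O_j$ of $y$, of diameter less than $1/j$, such that every point of $T_{j-1}\cap O_j$ is joined to $y$ by an arc in $T_{j-1}$ of diameter less than $1/j$. After discarding finitely many of the remaining pairs $(U_k,q_k)$ and renumbering, we may assume that an arc in $X\cap O_j$ joins $\kappa(q_j)$ to $y$. Form $T_j$ by adding to $T_{j-1}$ the part of this arc from $\kappa(q_j)$ to its first point in $T_{j-1}$.

The added arcs shrink to $y$, so $T=\bigcup T_j$ is a continuum. We show that every zero-free continuous function $\phi$ on $T$ has a continuous logarithm. A choice of $\log\phi(y)$ determines compatible continuous logarithms on the trees $T_j$. The resulting function is continuous on $T\setminus\{y\}$, where $T$ locally coincides with some $T_j$. It is also continuous at $y$, because each point of $T_j\setminus T_{j-1}$ is joined to $y$ by a path in $T_j$ that stays within $1/j$ of $y$.

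Borsuk's theorem [Du, Chapter XVII] states that a compact proper subset of the sphere with this property has connected complement. So $D=\Sigma\setminus T$ is a domain in $\Omega$. It is simply connected because $T$ is connected. The other assertions follow from $T\subset\kappa(K)$ and $\kappa(q_j)\in T$. ∎

## 6. Proof of Theorem 1.7, Part 2

We attach a sheet to $D$ over each $U_j$. Let $\chi_j\colon\Delta\to U_j$ be biholomorphic with $\chi_j(1)=q_j$. For integers $\mu\ge1$ consider the Blaschke products
$$B_\mu(z)=z\,\frac{2z^\mu+1}{z^\mu+2}.$$
Each maps $[0,1]$ onto itself with positive derivative. For integers $\mu_j$ to be chosen later, put
$$F_j=\chi_j\circ B_{\mu_j},\qquad\tilde\sigma_j=[0,1),\qquad\sigma_j=\chi_j([0,1))\qquad(j\ge1).$$

When $K=C(f_0)$ we add a sheet with index $0$. Apply Section 2 to $F_0=f_0$ with $\pi=\mathrm{id}$, and choose a regular $t$ such that $\ell_t$ meets $K$. The leftmost point $p$ of $K\cap\ell_t$ lies in $bU_\infty$, so $p\notin\Omega$ and $k_-(p)=0$. Since $m(p)\ge1$, (2.2) gives a lift $\beta$ of $I_+$. Its limit lies on $b\Delta$, because $p\notin f_0(\Delta)$. Put
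$$\sigma_0=\{p+s:0<s\le\varepsilon/2\},\qquad\tilde\sigma_0=\beta(\sigma_0).$$
The segment $\sigma_0$ lies in a component $U_0\subset D$ of $\mathbb C\setminus K$. We delete $U_0$ from the sequence $U_1,U_2,\dots$ if it occurs there.

For every $j$ under consideration, $\tilde\sigma_j$ is a slit in $\Delta$ running to $b\Delta$, and $\sigma_j$ is a slit in $D$ running to $bD$. The map $F_j$ takes $\tilde\sigma_j$ homeomorphically onto $\sigma_j$ and has no critical point on $\tilde\sigma_j$. The slits $\sigma_j$ are disjoint. They form a locally finite family in $D$, since $\operatorname{diam}U_j\to0$ and $q_j\notin D$. Hence
$$D'=D\setminus\bigcup_j\sigma_j$$
is a simply connected domain. It does not depend on the $\mu_j$.

Take a copy $\Delta_j$ of $\Delta$ for each $j$. Cut $\Delta_j$ along $\tilde\sigma_j$, cut $D$ along $\sigma_j$, and glue the banks crosswise by means of $F_j$. We obtain a Riemann surface $S$ with a holomorphic function $P$, equal to the identity on $D'$ and to $F_j$ on $\Delta_j\setminus\tilde\sigma_j$. The common tip of $\sigma_j$ and $\tilde\sigma_j$ becomes a simple branch point of $P$.

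Each simply connected piece $\Delta_j\setminus\tilde\sigma_j$ is attached to $D'$ along a single curve homeomorphic to $\mathbb R$, made of two banks and the branch point. These curves form a disjoint, locally finite family. By van Kampen's theorem $S$ is simply connected. Since $P$ is bounded and nonconstant, there is a biholomorphic map $\varphi\colon\Delta\to S$.

Fix $x_0\in D'\setminus\bigcup_{j\ge1}U_j$, deleting one $U_j$ at the outset if necessary. Normalize $\varphi(0)=x_0$, and put
$$f=P\circ\varphi .$$

To find $C(f)$, let $Y$ be the disjoint union of $D$ and the $\Delta_j$, and let $\widetilde Y$ be $Y$ cut open along all the slits. The natural maps $\widetilde Y\to Y$ and $\widetilde Y\to S$ are proper and surjective. So $C(f)$ is the set of limit values, along sequences leaving every compact subset of $Y$, of the function equal to the identity on $D$ and to $F_j$ on $\Delta_j$. Since $\operatorname{diam}U_j\to0$, this gives
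$$C(f)=bD\cup\overline{\bigcup_jC(F_j)}.$$
Here $C(F_j)=bU_j$ for $j\ge1$. Thus $C(f)\subset K$, with equality when the sheet with index $0$ is present.

**Remark.** If we omit that sheet and take all $\mu_j=1$, then $f$ has valence at most $3$, and every $U_j$ is a component of $f(\Delta)\setminus C(f)$. So Corollary 1.6 applies to $f$, while Theorem 1.4 does not.

## 7. Proof of Theorem 1.7, Part 3

The zeros $z_k\neq0$ of a function in $\mathcal N$ that is not identically zero satisfy $\sum\log(1/|z_k|)<\infty$. We choose the $\mu_j$ so that the zeros of $f'$ violate this condition.

Let $h=-\log|\varphi^{-1}|$ be the Green function of $S$ with pole at $x_0$. It suffices to make the sum of $h$ over the critical points of $P$ infinite. On $D'$ we have $h\ge h_0$, where $h_0$ is the Green function of $D'$ with pole at $x_0$. The numbers
$$\delta_j=h_0(\chi_j(-1/8))>0$$
are independent of all the $\mu_k$.

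Fix $j\ge1$ and write $\mu=\mu_j$. Let $h_j$ be the restriction of $h$ to $\Delta_j\setminus[0,1)$. It is a positive harmonic function. Below, $c_1,c_2,\mu_*$ are positive absolute constants.

As $\mu\to\infty$, $B_\mu(z)\to z/2$ locally uniformly on $\Delta$. So for $\mu\ge\mu_*$ there is a holomorphic branch $\psi$ of $B_\mu^{-1}$ on $Q=\{|w|<1/4\}$ such that
$$\psi(0)=0,\qquad \psi^{-1}([0,1))=[0,1/4),\qquad|\psi(-1/8)+1/4|\le1/8.$$
After cutting and gluing, $\chi_j(Q)\subset D$ and $\psi(Q)\subset\Delta_j$ form a neighbourhood of the branch point in $S$ which does not contain $x_0$. The function $(\chi_j^{-1}\circ P)^{1/2}$ maps this neighbourhood biholomorphically onto the disc of radius $1/2$ about $0$. It sends the points $\chi_j(-1/8)\in D'$ and $\psi(-1/8)\in\Delta_j$ to $\pm i/\sqrt8$. By Harnack's inequality,
$$h_j(\psi(-1/8))\ge c_1\delta_j .$$
Applying Harnack's inequality again, in the fixed domain $\Delta\setminus[0,1)$, gives $h_j\ge c_2\delta_j$ on $\{|z|=1/2,\ \operatorname{Re}z\le0\}$.

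If $\cos\theta\le0$, the open disc with centre $e^{i\theta}/2$ and radius $1/2$ lies in $\Delta\setminus[0,1)$. Harnack's inequality in that disc yields
$$h_j(z)\ge c_2\delta_j(1-|z|)\qquad(1/2\le|z|<1,\ \operatorname{Re}z\le0). \tag{7.1}$$

With $s=z^\mu$ we have
$$\frac{zB_\mu'(z)}{B_\mu(z)}=\frac{2s^2+(3\mu+5)s+2}{(2s+1)(s+2)} .$$
The numerator has a root $s_\mu\in(-1,0)$ with $|s_\mu|+|s_\mu|^{-1}=(3\mu+5)/2$. Therefore
$$\mu<|s_\mu|^{-1}<(3\mu+5)/2 .$$
The $\mu$ solutions of $z^\mu=s_\mu$ are critical points of $B_\mu$. After increasing $\mu_*$, they satisfy $|z|\ge1/2$, and at least $\mu/3$ of them satisfy $\operatorname{Re}z\le0$. For each of them,
$$1-|z|\ge1-\mu^{-1/\mu}\ge\frac{\log\mu}{2\mu}.$$
By (7.1), the sum of $h$ over the critical points of $P$ in $\Delta_j\setminus[0,1)$ is at least $\frac16c_2\delta_j\log\mu_j$.

Choose $\mu_j\ge\max(\mu_*,e^{1/\delta_j})$ for every $j\geq1$. Each of these sheets then contributes at least $c_2/6$, so the sum diverges and $f'\notin\mathcal N$. This completes the proof of Theorem 1.7. ∎

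## 8. Proof of Theorem 1.8

We return to the notation of Section 2. For the inequality it suffices to prove the following.

**Proposition 8.1.** *Let $\pi\in\mathcal P$ and let $g=\pi\circ f$ be nonconstant. For almost every $t$ and every $w\in K_t$ we have $k_\pm(w)\le\nu(f)$.*

Indeed, (2.2) then gives $m\le2\nu(f)$ on $K_t$ for almost every $t$. If $\pi\circ f$ is constant, then $K_t$ is empty for all but one $t$. By Proposition 3.1(b), $m\le2\nu(f)$ holds $\Lambda$-almost everywhere on $K$, and (2.1) gives the inequality.

**Proof of Proposition 8.1.** The set $K'$ is a plane continuum of finite linear measure. Let $U$ be a bounded component of $\mathbb C\setminus K'$. The critical values of $g$ in $U$ form a discrete closed subset of $U$. Near any other point of $U$, let $\beta_1,\dots,\beta_r$ be the local inverses of $g$. For $1\le k\le N$ put
$$R_{U,k}=\prod(f_k\circ\beta_a-f_k\circ\beta_b),$$
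the product being taken over those ordered pairs $(a,b)$ for which the factor is not identically zero. An empty product is $1$. This function is single-valued and bounded. It therefore extends to a bounded holomorphic function on $U$, which is not identically zero.

Let $\chi_U\colon\Delta\to U$ be biholomorphic. By the uniqueness theorem of F. and M. Riesz, the set $Z_{U,k}\subset b\Delta$ where $R_{U,k}\circ\chi_U$ has radial limit $0$ has measure zero. By Section 3, the countable union
$$Z=\bigcup_{U,k}\chi_U(Z_{U,k})$$
has linear measure zero. Hence almost every $t$ is regular and satisfies $\ell_t\cap Z=\emptyset$.

Fix such a $t$, let $w\in K_t$, and put $p=\pi(w)$. Let $\beta,\beta'$ be lifts of $I_+$ counted in $k_+(w)$, and let $U$ be the component containing $I_+$. We claim that $f\circ\beta=f\circ\beta'$.

Otherwise some difference $f_k\circ\beta-f_k\circ\beta'$ is not identically zero. Being real analytic, it is a factor of $R_{U,k}$ along all of $I_+$. It tends to $0$ at $p$, and the other factors are bounded, so $R_{U,k}\to0$ along $I_+$ at $p$. The corresponding end of the curve $\chi_U^{-1}(I_+)$ converges to a point $\xi\in b\Delta$ with $\chi_U(\xi)=p$, since $\chi_U$ is constant on no arc of $b\Delta$. By Lindelöf's theorem, a limit of a bounded holomorphic function along a curve ending at $\xi$ is also its radial limit at $\xi$. Thus $\xi\in Z_{U,k}$ and $p\in Z$, a contradiction.

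So, if $k_+(w)>0$, the uncountable set $f(\beta(I_+))\subset\mathbb C^N\setminus K$ consists of points with at least $k_+(w)$ preimages. Hence $k_+(w)\le\nu(f)$. The same argument applies to $k_-(w)$. ∎

Now assume that $\check H^1(K,\mathbb Z)$ has finite rank, and fix $\pi$ with $g$ nonconstant. Every component $G$ of $\Delta\setminus f^{-1}(K)$ satisfies $f(bG)\subset K$. We show that there are only finitely many such components.

Suppose not. The set $K'$ has no interior, and $g-a$ has finitely many zeros for each $a\notin K'$. So we can choose inductively components $G_1,G_2,\dots$ and points $a_k\in g(G_k)\setminus K'$ such that $g-a_i$ has no zero in $G_k$ for $i<k$. By the assumption on the rank, some product
$$R=\prod_{i=1}^k(\pi-a_i)^{e_i},\qquad e_i\in\mathbb Z,\quad e_k\ne0,$$
has a continuous logarithm on $K$, and hence on an open neighbourhood $W$ of $K$.

The set $A=G_k\setminus f^{-1}(W)$ is compact, and $R\circ f$ has a holomorphic logarithm on $G_k\setminus A$. Take a cycle in $G_k\setminus A$ with winding number $1$ about the points of $A$ and $0$ about the points outside $G_k$. The argument principle for this cycle shows that $R\circ f$ has as many zeros as poles in $G_k$. However, the difference of these two numbers is $e_k$ times the number of zeros of $g-a_k$ in $G_k$, which is not $0$. This contradiction shows that there are finitely many components.

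For each component $G$, the map $f\colon G\to\mathbb C^N\setminus K$ is proper. By Remmert's proper mapping theorem, $f(G)$ is an irreducible one-dimensional analytic subset of $\mathbb C^N\setminus K$. Its singular points are countable, and its regular points form a connected Riemann surface (see [C]). Over this surface $f|G$ is a proper holomorphic map, and so it has a finite degree $d_G$. Therefore $\nu(f)\le\sum_Gd_G<\infty$. Theorem 1.8 is proved. ∎
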